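\documentclass[12pt]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{{\cal M}_{0}}
\newcommand{\HH}{{\cal H}}
\newcommand{\VV}{{\cal V}}
\newcommand{\TT}{{\cal S}}
\newcommand{\DD}{{\cal D}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Lg}[1]{{\pounds}_{#1}g}
\newcommand{\finis}{\hfill$\Box$\medskip}

\begin{document}

\title{
  Instantaneous, causal, and symmetric gauge-invariant variables\\
  for linear metric perturbation\\
  on general background spacetime
}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Nakamura's decomposition of the linear metric perturbation into
  gauge-invariant and gauge-variant parts is studied for all smooth
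  perturbations, without assuming Green functions or excluding zero
  modes.
  We find necessary and sufficient conditions for three properties of
  the gauge-invariant part.
  It can be chosen local in time exactly when every formal Killing
  field along a slice extends globally, which holds on all globally
  hyperbolic vacuum backgrounds.
  It can be chosen causal exactly when the Killing fields of each
  chronological past extend globally and, if a Killing field exists,
  any two events have a common past.
  Thus particle horizons obstruct causal gauge-invariant variables in
  cosmology.
  It can be chosen to commute with a properly acting isometry group
  $G$ with finitely many components exactly when a maximal compact
  subgroup of $G$ has codimension at most one.
  On the Kerr exterior, stationarity and axisymmetry can be combined
  with either locality in time or causality.
\end{abstract}

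\maketitle

\section{Introduction}
\label{sec:intro}

Few solutions of the Einstein equation are known in closed form, and
most predictions of general relativity are obtained by perturbing them.
The linear theory is the basic tool for cosmology and for black
holes~\cite{linear}.
Precise observations of the universe and of gravitational waves also
call for higher orders.

A perturbation depends on how the physical spacetime is identified with
the background $(\M,g_{ab})$, and this gauge dependence has to be
removed.
Nakamura developed a general framework which does so order by
order~\cite{framework}.
With the expansion $\bar{g}_{ab}=g_{ab}+\lambda h_{ab}+O(\lambda^{2})$,
the framework rests on the following statement about the linear term.

\begin{conjecture}[Nakamura]
  \label{conj}
  Suppose that $h_{ab}$ changes by ${\pounds}_{\xi}g_{ab}$ under the
  gauge transformation generated by $\xi^{a}$.
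  Then one can write
  \begin{equation}
    h_{ab}=\HH_{ab}+{\pounds}_{X}g_{ab},
    \label{eq:decomp}
  \end{equation}
  where $\HH_{ab}$ is unchanged and $X^{a}$ changes by $\xi^{a}$.
\end{conjecture}

Nakamura gave two scenarios of a proof on backgrounds with an ADM
decomposition~\cite{first,alternative}; see also Ref.~\cite{later}.
Both assume Green functions for elliptic operators on the slices and
omit the modes in their kernels.
This omission is the {\it zero-mode problem}.
A treatment of the $l=0,1$ modes has since been proposed for the
Schwarzschild background~\cite{schwarzschild}.
Garg and Dodin obtained $\HH_{ab}$ on a general background by assuming
the inverse of a wave operator~\cite{GD}.
Fr\"ob and Lima obtained causal variables on Minkowski and cosmological
backgrounds from retarded Green functions~\cite{FL}; their invariance
holds for gauge vectors which obey the initial conditions of these
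Green functions.
Compatibility complexes give complete sets of local
invariants~\cite{complexes}, but not a splitting of $h_{ab}$ itself.

It is also known that the operator $\xi\mapsto\Lg{\xi}$ can be inverted
modulo its kernel by integration along curves; see Ref.~\cite{IMOT} and
the references there.
As we recall below, this yields some decomposition on every background.
In general, however, that decomposition mixes different times, ignores
the light cones, and breaks the symmetries of the background.
The purpose of this article is to decide exactly when each of these
defects can be avoided with all modes included.

We take $\M=\RR\times\Sigma$, where $\Sigma$ is a connected
$n$-manifold without boundary, the slices $\Sigma_{\tau}=\{t=\tau\}$
are spacelike, and $t$ increases to the future.
Every globally hyperbolic spacetime has this form with Cauchy
slices~\cite{BS}.
Let $\VV$ and $\TT$ be the spaces of all smooth vector fields and all
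smooth symmetric tensor fields of rank two.
Convergence in these spaces means uniform convergence of each
derivative on compact sets.
No fall-off condition or field equation is imposed.
Let $\kk$ be the space of Killing fields on $\M$.
A Killing field does not change $h_{ab}$, so the rule for $X^{a}$ in
Conjecture~\ref{conj} can only hold modulo $\kk$.
Accordingly, a {\it decomposition} is a continuous linear map
$X:\TT\to\VV$ such that
\begin{equation}
  \xi-X[\Lg{\xi}]\in\kk\quad\mbox{for all }\xi\in\VV,
  \label{eq:def}
\end{equation}
together with $\HH[h]:=h-\Lg{X[h]}$.
Then $\HH[h]=\HH[h']$ if and only if $h-h'$ is pure gauge.
For $\kk=0$ this is literally Conjecture~\ref{conj}.

We say that a field is {\it flat} on a set if it vanishes there with
all its derivatives.
A decomposition is called
\begin{itemize}
\item {\it instantaneous} if $\HH[h]=0$ on $\Sigma_{\tau}$ whenever $h$
  is flat on $\Sigma_{\tau}$, for every $\tau$;
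\item {\it causal} if $\HH[h](x)=0$ whenever $h=0$ on the chronological
  past $I^{-}(x)$, for every $x$;
\item {\it $G$-symmetric}, for a group $G$ of isometries, if
  $\HH[\psi h]=\psi\HH[h]$ for all $\psi\in G$, where $\psi$ acts on
  fields by push-forward.
\end{itemize}
The first property is what Green functions on the slices are meant to
provide.
The third is what permits a mode-by-mode analysis.

\begin{theorem}
  \label{thm:inst}
  An instantaneous decomposition exists if and only if the following
  holds.
  \begin{itemize}
  \item[{\rm (I)}] If $\Lg{\xi}$ is flat on a slice $\Sigma_{\tau}$,
    then $\xi$ and its first derivatives agree on $\Sigma_{\tau}$ with
    those of some $k\in\kk$.
  \end{itemize}
  Condition {\rm (I)} holds if $R_{ab}=\Lambda g_{ab}$ and the slices
  are Cauchy surfaces, if $g_{ab}$ is analytic, or if $\partial_{t}$ is
  a Killing field.
\end{theorem}

\begin{theorem}
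  \label{thm:causal}
  Let $\M$ be globally hyperbolic.
  A causal decomposition exists if and only if both of the following
  hold.
  \begin{itemize}
  \item[{\rm (C1)}] For every $x$, each Killing field on $I^{-}(x)$
    extends to a Killing field on $\M$.
  \item[{\rm (C2)}] Either $\kk=0$, or
    $I^{-}(x)\cap I^{-}(y)\neq\emptyset$ for all $x,y\in\M$.
  \end{itemize}
\end{theorem}

\begin{theorem}
  \label{thm:sym}
  Let $G$ be a Lie group with finitely many components which acts
  properly on $\M$ by isometries, and let $G_{c}$ be a maximal compact
  subgroup.
  A $G$-symmetric decomposition exists if and only if
  $\dim G/G_{c}\leq 1$.
\end{theorem}

On stationary backgrounds, symmetry can be combined with either of the
other properties.

\begin{corollary}
  \label{cor:stat}
  Let $G=\RR\times G_{c}$ act by isometries, where $\RR$ acts by the
  flow of $\partial_{t}$ and the compact group $G_{c}$ preserves $t$.
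  \begin{itemize}
  \item[{\rm (i)}] There is a decomposition which is $G$-symmetric and
    instantaneous.
  \item[{\rm (ii)}] If $\M$ is globally hyperbolic and
    $\M=I^{+}(\gamma)\cap I^{-}(\gamma)$ for a timelike orbit $\gamma$
    of $\partial_{t}$, there is a decomposition which is $G$-symmetric
    and causal.
  \end{itemize}
\end{corollary}

\section{Construction of gauge-invariant variables}
\label{sec:construction}

\subsection{Killing transport}

Our tool is the Killing transport of Kostant and
Geroch~\cite{transport}, with a source term.
On the bundle $E=T^{*}\M\oplus\Lambda^{2}T^{*}\M$ define the connection
\begin{equation}
  \DD_{a}(\xi_{b},F_{bc})
  :=
  \left(\nabla_{a}\xi_{b}-F_{ab},\;
    \nabla_{a}F_{bc}+R_{bca}{}^{d}\xi_{d}\right),
\end{equation}
where $2\nabla_{[a}\nabla_{b]}\xi_{c}=R_{abc}{}^{d}\xi_{d}$.
Put $j\xi:=(\xi_{b},\nabla_{[b}\xi_{c]})$.
The Ricci identity and the first Bianchi identity give
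\begin{equation}
  \DD j\xi=\omega[\Lg{\xi}],
  \qquad
  \omega_{a}[h]:=\left(\tfrac{1}{2}h_{ab},\;\nabla_{[b}h_{c]a}\right).
  \label{eq:prolong}
\end{equation}
Hence $j$ identifies the space $\kk(U)$ of Killing fields on an open
set $U$ with the space of parallel sections of $E$ over $U$.
If $U$ is connected, an element of $\kk(U)$ is determined by the value
of $j$ at one point.
In particular $\dim\kk(U)\leq{\rm rank}\,E$.

Let $T_{c}$ be the parallel transport along a piecewise smooth path $c$
from $p$ to $q$.
Integrating Eq.~(\ref{eq:prolong}), we obtain
\begin{equation}
  j\xi(q)=T_{c}\,j\xi(p)+Q_{c}[\Lg{\xi}].
  \label{eq:transport}
\end{equation}
Here $Q_{c}[h]$ is the integral over $c$ of $\omega[h]$ transported to
$q$.
It is defined for every $h\in\TT$, and it involves only $h$ and
$\nabla h$ on $c$.

\begin{lemma}
  \label{lem:functional}
  Let $U$ be open and connected.
  Let $L(\xi)$ be a linear function of finitely many values
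  $j\xi(p_{i})$, $p_{i}\in U$, which vanishes on $\kk(U)$.
  Then $L(\xi)=\mu[\Lg{\xi}]$ for a continuous linear functional $\mu$
  on $\TT$ which depends only on $h|_{U}$.
\end{lemma}

{\it Proof.}
Fix $p\in U$ and join it to the $p_{i}$ by paths in $U$.
By Eq.~(\ref{eq:transport}), $L(\xi)=\ell(j\xi(p))$ up to terms of the
required form.
The covector $\ell$ vanishes on $\{j\zeta(p):\zeta\in\kk(U)\}$.
This space is the intersection of the kernels of $1-T_{c}$ over all
loops $c$ in $U$ based at $p$.
Since $E_{p}$ has finite dimension, finitely many loops $c_{r}$ suffice.
Therefore $\ell=\sum_{r}\ell_{r}\circ(1-T_{c_{r}})$ for some covectors
$\ell_{r}$, and $\ell(j\xi(p))=\sum_{r}\ell_{r}(Q_{c_{r}}[\Lg{\xi}])$.
\finis

For each $p$, choose a linear projection $\pi_{p}:\VV\to\kk$ which
depends only on $j\xi(p)$.
Suppose that $U$ is open and connected, that $\kk(U)=\kk|_{U}$, and
that $p,q\in U$.
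Lemma~\ref{lem:functional} gives an $E_{q}$-valued $\mu$ with
$\mu[\Lg{\xi}]=j(\xi-\pi_{p}\xi)(q)$.
Let $c_{y}$ be a smooth family of paths from $q$ to the points $y$ of
an open set $O$, and let ${\rm pr}$ denote the first component in $E$.
We define
\begin{equation}
  Y[h](y):={\rm pr}\left(T_{c_{y}}\mu[h]+Q_{c_{y}}[h]\right),
  \qquad\mbox{so that}\qquad
  Y[\Lg{\xi}]=\xi-\pi_{p}\xi\quad\mbox{on }O.
  \label{eq:local}
\end{equation}
Taking $U=\M$, fixing $p$, and gluing these maps with a partition of
unity, we obtain a decomposition $X'$ on every background.

This also shows that our definition loses no generality.
If $\HH$ is any continuous linear gauge-invariant map for which
$h-\HH[h]$ is always pure gauge, then $\HH$ comes from the
decomposition $X'\circ(1-\HH)$.

\subsection{Extension of Killing fields}

The next two lemmas give the necessity parts of Theorems~\ref{thm:inst}
and \ref{thm:causal}.
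We say that $\HH$ {\it preserves} an open set $U$ if $h|_{U}=0$ implies
$\HH[h]|_{U}=0$.
An instantaneous decomposition preserves all slabs $\{t_{1}<t<t_{2}\}$.
A causal one preserves every open set which contains the past of each
of its points.

Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,1]$ and
$\theta=1$ on $[2,\infty)$.
If $h$ is flat on $\Sigma_{\tau}$, Taylor's theorem gives
\begin{equation}
  \theta(m|t-\tau|)\,h\to h\quad\mbox{in }\TT\quad(m\to\infty).
  \label{eq:approx}
\end{equation}
It follows that, for an instantaneous decomposition, $\HH[h]$ is then
flat on $\Sigma_{\tau}$.

\begin{lemma}
  \label{lem:limit}
  Let $U_{1}\supset U_{2}\supset\cdots$ be connected open sets
  preserved by $\HH$, all containing a set $A$.
  Suppose that $\Lg{\xi}=\lim h_{m}$ in $\TT$, with $h_{m}=0$ on
  $U_{m}$.
  Then, for some $m$, there is $\zeta\in\kk(U_{m})$ with $j\zeta=j\xi$
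  on $A$.
\end{lemma}

{\it Proof.}
Put $k=\xi-X[\Lg{\xi}]\in\kk$ and $\xi_{m}=X[h_{m}]+k$.
Then $\xi_{m}\to\xi$, and $\Lg{\xi_{m}}=h_{m}-\HH[h_{m}]$ vanishes on
$U_{m}$.
The spaces $\{j\zeta|_{A}:\zeta\in\kk(U_{m})\}$ increase with $m$ and
have bounded dimension, so they are eventually constant.
The resulting finite-dimensional space contains every $j\xi_{m}|_{A}$,
and hence their pointwise limit.
\finis

\begin{lemma}
  \label{lem:continue}
  Let $-\infty\leq t_{1}<t_{2}$, and suppose that $\HH$ preserves
  $\{t_{1}<t<\tau\}$ for every $\tau>t_{1}$.
  Then each Killing field $\zeta$ on $\{t_{1}<t<t_{2}\}$ extends to a
  Killing field on $\{t>t_{1}\}$.
\end{lemma}

{\it Proof.}
Choose $\tau_{0}\in(t_{1},t_{2})$.
Let $u$ be the smooth section of $E$ on $\M$ which equals $j\zeta$ on
$\Sigma_{\tau_{0}}$ and is parallel along $\partial_{t}$.
Let $\tau_{*}\geq t_{2}$ be the supremum of the $\tau$ for which
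$\DD u=0$ on $\{t_{1}<t<\tau\}$, and suppose that $\tau_{*}<\infty$.

Put $\xi={\rm pr}\,u$ and $h=\Lg{\xi}$.
Then $h$ vanishes on $\{t_{1}<t<\tau_{*}\}$ and is flat on
$\Sigma_{\tau_{*}}$.
Define $h_{m}=h$ for $t\leq\tau_{0}$ and
$h_{m}=\theta(m(t-\tau_{*}))h$ for $t\geq\tau_{0}$.
These fields are smooth, tend to $h$, and vanish on
$U_{m}=\{t_{1}<t<\tau_{*}+1/m\}$.
By Lemma~\ref{lem:limit}, some $\zeta'\in\kk(U_{m})$ has $j\zeta'=u$ on
$\Sigma_{\tau_{0}}$.
Both sections are parallel along $\partial_{t}$, so $u=j\zeta'$ on
$U_{m}$.
This contradicts the definition of $\tau_{*}$.
\finis

\subsection{Instantaneous variables: proof of Theorem~\ref{thm:inst}}

{\it Necessity.}
Let $\Lg{\xi}$ be flat on $\Sigma_{\tau}$.
By Eq.~(\ref{eq:approx}) and Lemma~\ref{lem:limit}, $j\xi$ agrees on
$\Sigma_{\tau}$ with $j\zeta$ for a Killing field $\zeta$ on some slab
$\{|t-\tau|<1/m\}$.
Lemma~\ref{lem:continue} and its time reverse extend $\zeta$ to $\M$.
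This is (I).

{\it Sufficiency.}
We identify $E$ on all slices by parallel transport along
$\partial_{t}$.
The time component of $\DD$ becomes $\partial_{t}$.
Its spatial part becomes a family of connections
$\DD^{t}=\DD^{0}+\Gamma(t)$ over $\Sigma$.
Write $\omega[h]=w\,dt+\bar{\omega}$.
For $h=\Lg{\xi}$ and $u=j\xi$, Eq.~(\ref{eq:prolong}) reads
$\partial_{t}u=w$ and $\DD^{t}u=\bar{\omega}$.
With $\Gamma^{(r)}=\partial_{t}^{r}\Gamma$, it follows that
\begin{equation}
  \Gamma^{(1)}u=\partial_{t}\bar{\omega}-\DD^{t}w,
  \qquad
  \Gamma^{(r+1)}u=\partial_{t}(\Gamma^{(r)}u)-\Gamma^{(r)}w.
  \label{eq:recursion}
\end{equation}
Thus, for each $r\geq1$, $\Gamma^{(r)}u$ is a differential operator
applied to $h$.

Fix $p\in\Sigma$ and put $v(t)=u(t,p)\in E_{p}$.
The values of $v$ for $\xi\in\kk$ form a subspace $W\subset E_{p}$
which is independent of $t$.
We write $k(v)$ for the Killing field corresponding to $v\in W$.
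For a path $c$ in $\Sigma$ from $p$ to $y$, let $T_{c}(t)$ and
$Q_{c}(t)$ refer to its copy in $\Sigma_{t}$.
Consider all the linear maps $B(t)$ on $E_{p}$ of the two types
\begin{equation}
  1-T_{c}(t)\quad(y=p),
  \qquad\qquad
  \Gamma^{(r)}(t,y)\,T_{c}(t)\quad(y\in\Sigma,\ r\geq1).
  \label{eq:B}
\end{equation}
Call a continuous linear map from $\TT$ to smooth functions of $t$ a
{\it slice functional} if its value is flat at $t=\tau$ whenever $h$ is
flat on $\Sigma_{\tau}$.
By Eqs.~(\ref{eq:transport}) and (\ref{eq:recursion}), each $B(t)v(t)$
is a slice functional of $h$.
In particular $B(t)W=0$.

We claim that, for each $\tau$, the common kernel of the maps $B(\tau)$
is $W$.
A vector $v_{0}$ in this kernel extends to a $\DD^{\tau}$-parallel
section $u_{0}$ over $\Sigma$ with $\Gamma^{(r)}(\tau)u_{0}=0$ for all
$r\geq1$.
Regard $u_{0}$ as a section over $\M$ which is independent of $t$.
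Then $\DD u_{0}=(\Gamma(t)-\Gamma(\tau))u_{0}$ is flat on
$\Sigma_{\tau}$.
For $\xi_{0}={\rm pr}\,u_{0}$, this implies that $\Lg{\xi_{0}}$ is flat
on $\Sigma_{\tau}$ and that $j\xi_{0}=u_{0}$ there.
Condition (I) gives $v_{0}\in W$, as claimed.

Let $\Pi:E_{p}\to W$ be a projection.
Finitely many of the maps (\ref{eq:B}) are jointly injective on
$\ker\Pi$ at $t=\tau$, and hence for $t$ near $\tau$.
For these $t$ we can write $1-\Pi=\sum_{i}L_{i}(t)B_{i}(t)$ with smooth
linear maps $L_{i}(t)$.
A partition of unity in $t$ then gives a slice functional $\beta$ with
$\beta[\Lg{\xi}](t)=(1-\Pi)v(t)$.

Cover $\Sigma$ by coordinate balls with a subordinate partition of
unity $\rho_{i}$.
For $y$ in the $i$th ball, choose a path $c(i,y)$ from $p$ to $y$ which
depends smoothly on $y$.
Define
\begin{eqnarray}
  Y[h](t,y)
  &:=&
  \sum_{i}\rho_{i}(y)\,{\rm pr}\left(
    T_{c(i,y)}(t)\,\beta[h](t)+Q_{c(i,y)}(t)[h]\right),
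  \\
  X[h](t,y)
  &:=&
  Y[h](t,y)+k\!\left(\int_{0}^{t}\Pi w(t',p)\,dt'\right)(t,y).
\end{eqnarray}
For $h=\Lg{\xi}$ we have $Y=\xi-k(\Pi v(t))$, and the integral equals
$\Pi v(t)-\Pi v(0)$.
Hence $X=\xi-k(\Pi v(0))$, which proves Eq.~(\ref{eq:def}).
The time integral multiplies Killing fields only, so that for every $h$
\begin{equation}
  \HH_{ab}[h]
  =h_{ab}-{\pounds}_{Y[h]}g_{ab}
  -2\,(dt)_{(a}\,k\big(\Pi w(t,p)\big)_{b)}.
  \label{eq:Hinst}
\end{equation}
Each term vanishes on $\Sigma_{\tau}$ when $h$ is flat there.
The decomposition is therefore instantaneous.

{\it The three classes of backgrounds.}
Let $\Lg{\xi}$ be flat on $\Sigma_{\tau}$.

In the vacuum case we follow Moncrief's argument~\cite{Moncrief}.
The de Donder expression $\nabla^{a}h_{ab}-\frac{1}{2}\nabla_{b}h^{a}{}_{a}$
for $h=\Lg{\xi}$ equals
$P\xi_{b}:=\nabla^{a}\nabla_{a}\xi_{b}+R_{b}{}^{c}\xi_{c}$.
Solve $P\zeta=0$ with the Cauchy data of $\xi$.
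Since $P\xi$ is flat on $\Sigma_{\tau}$, so is $\zeta-\xi$.
The tensor $\Lg{\zeta}$ solves the linearized Einstein equation in de
Donder gauge, which is a homogeneous wave equation.
Its Cauchy data vanish, so $\zeta\in\kk$.

In the analytic case, transport $j\xi(x)$ radially in an analytic chart
centered at $x\in\Sigma_{\tau}$.
The resulting analytic section has the same Taylor series at $x$ as
$j\xi$, so it is parallel near $x$.
We now use Nomizu's theorem~\cite{Nomizu}: on a simply connected
analytic pseudo-Riemannian manifold, a Killing field on a connected
open subset extends globally.
It extends our local Killing field to the universal cover.
Every loop at $x$ is homotopic to a loop in $\Sigma_{\tau}$, and $j\xi$
is parallel along $\Sigma_{\tau}$.
So the extension descends to $\M$, and its $j$ agrees with $j\xi$ on
$\Sigma_{\tau}$.

Finally, let $\partial_{t}$ be Killing.
Consider the fields $\xi$ with $\Lg{\xi}$ flat on $\Sigma_{\tau}$,
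modulo the fields flat on $\Sigma_{\tau}$.
By Eq.~(\ref{eq:prolong}), such a class is determined by $j\xi$ at one
point, so these classes form a finite-dimensional space.
The operator ${\pounds}_{\partial_{t}}$ acts on this space.
Hence $f({\pounds}_{\partial_{t}})\xi$ is flat on $\Sigma_{\tau}$ for a
monic polynomial $f$.
Solve the ordinary differential equation
$f({\pounds}_{\partial_{t}})\zeta=0$ with the initial data of $\xi$.
Then $\zeta-\xi$ is flat on $\Sigma_{\tau}$, and $\Lg{\zeta}$ solves
the same equation with zero data.
Thus $\zeta\in\kk$.
\finis

\subsection{Causal variables: proof of Theorem~\ref{thm:causal}}

Here the slices are chosen to be Cauchy surfaces, and $p\ll q$ means
$p\in I^{-}(q)$.

{\it Necessity.}
We first prove the following statement.
\begin{quote}
  $(*)$ If $\xi\in\VV$ is Killing on $A=I^{-}(x)\cup I^{-}(y)$, then
  $\xi=k$ on $A$ for some $k\in\kk$.
\end{quote}
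The sets $U_{m}=A\cup\{t<-m\}$ are preserved by $\HH$.
They are connected, because $\{t<-m\}$ is connected and meets both of
the connected sets $I^{-}(x)$ and $I^{-}(y)$.
The fields $h_{m}=\theta(t+m+1)\Lg{\xi}$ vanish on $U_{m}$ and converge
to $\Lg{\xi}$.
Lemma~\ref{lem:limit} gives $\zeta\in\kk(U_{m})$ with $\zeta=\xi$ on
$A$.
By Lemma~\ref{lem:continue} with $t_{1}=-\infty$, $\zeta$ agrees with
some $k\in\kk$ on $\{t<-m\}$, and hence on all of $U_{m}$.
This proves $(*)$.

Given $z$, choose $x\ll z$.
The causal past $J^{-}(x)$ is a closed subset of $\M$ contained in
$I^{-}(z)$.
So there is a smooth $\chi$ with $\chi=1$ on $J^{-}(x)$ and support in
$I^{-}(z)$.
For $\zeta\in\kk(I^{-}(z))$, apply $(*)$ to $\xi=\chi\zeta$ with $y=x$.
Then $\zeta$ agrees with a global Killing field on $I^{-}(x)$, and hence
on $I^{-}(z)$.
This is (C1).

Suppose next that $0\neq k_{0}\in\kk$ and that
$I^{-}(z)\cap I^{-}(y)=\emptyset$.
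Apply $(*)$ to $\xi=\chi k_{0}$.
We obtain a global Killing field which equals $k_{0}$ on $I^{-}(x)$ and
vanishes on $I^{-}(y)$.
This is impossible on a connected manifold, so (C2) holds.

{\it Sufficiency.}
Assume first that $\kk\neq0$.
Cover $\M$ by countably many sets $I^{+}(z_{m})$.
By (C2) we can choose $p_{0}\gg p_{1}\gg p_{2}\gg\cdots$ with
$p_{m}\ll z_{m}$.
Every point then lies to the future of some $p_{m}$.
For $m\geq1$, the map $\pi_{p_{m+1}}-\pi_{p_{m}}$ vanishes on $\kk$.
By (C1) and Lemma~\ref{lem:functional}, there are continuous linear maps
$b_{m}:\TT\to\kk$, depending only on $h$ in $I^{-}(p_{m-1})$, such that
\begin{equation}
  b_{m}[\Lg{\xi}]=\pi_{p_{m+1}}\xi-\pi_{p_{m}}\xi.
\end{equation}

Given a point $x$, choose $m\geq1$ and points $q,q'$ close to $x$ with
$p_{m-1}\ll q\ll q'\ll x$.
Choose a neighborhood $O\subset I^{+}(q')$ of $x$ whose points are
joined to $q$ by a smooth family of timelike geodesics $c_{y}$.
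By (C1), we may apply Eq.~(\ref{eq:local}) with $U=I^{-}(q')$ and
$p=p_{m}$.
The resulting $Y[h](y)$ vanishes whenever $h=0$ on $I^{-}(y)$, since
$U$ and $c_{y}$ lie in the closure of $I^{-}(y)$.

Take a locally finite partition of unity $\rho_{i}$ subordinate to such
neighborhoods $O_{i}$, with the corresponding $m_{i}$ and $Y_{i}$.
Define
\begin{equation}
  X[h]:=\sum_{i}\rho_{i}\left(
    Y_{i}[h]+\sum_{m=1}^{m_{i}-1}b_{m}[h]\right).
  \label{eq:Xcausal}
\end{equation}
The inner sum telescopes for pure gauge perturbations, and
$X[\Lg{\xi}]=\xi-\pi_{p_{1}}\xi$.
So $X$ is a decomposition.

Now let $h=0$ on $I^{-}(x)$.
Near $x$, only the finitely many $i$ with $x\in{\rm supp}\,\rho_{i}$
contribute.
Let $m_{*}$ be the least of their $m_{i}$.
Since $p_{m_{*}-1}\ll x$, we have $b_{m}[h]=0$ for $m\geq m_{*}$.
At points of $I^{-}(x)$ close to $x$, the $Y_{i}[h]$ vanish as well.
There $X[h]$ equals the fixed Killing field $\sum_{m<m_{*}}b_{m}[h]$,
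so $\HH[h]=0$.
By continuity $\HH[h](x)=0$.

If $\kk=0$, all projections onto $\kk$ vanish, and the points $p_{m}$
and the maps $b_{m}$ are not needed.
Then $X=\sum_{i}\rho_{i}Y_{i}$ is a decomposition, and $X[h](x)$ itself
depends only on $h$ in $I^{-}(x)$.
\finis

For a big bang with particle horizons, the obstruction does not depend
on our assumptions of linearity and continuity.
The reason is a holonomy effect of Aharonov--Bohm type.

\begin{proposition}
  \label{prop:ring}
  Let $g=a(\eta)^{2}(-d\eta^{2}+d{\bf x}^{2})$ on
  $(0,\eta_{1})\times\RR^{n}$, with $n\geq2$ and $a>0$ analytic.
  There is no gauge-invariant map $\HH:\TT\to\TT$ of any kind such that
  $h-\HH[h]$ is always pure gauge and $\HH[h](x)$ depends only on $h$
  in $I^{-}(x)$.
\end{proposition}

{\it Proof.}
Let $(r,\varphi)$ be polar coordinates in the $(x^{1},x^{2})$ plane, and
let $k\neq0$ be a spatial translation.
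Put $h_{ab}=2\theta(2r)\nabla_{(a}\varphi\,k_{b)}$ and $U=\{r>1+\eta\}$.
For $x\in U$, the past $I^{-}(x)$ projects into a ball with closure in
$\{r>1\}$.
Near this ball $\varphi$ is single-valued and $h=\Lg{\varphi k}$.
After cutting off $\varphi k$, we see that $h$ agrees on $I^{-}(x)$ with
a global pure gauge perturbation.
Hence $\HH[h]=\HH[0]$ on $U$, and so $h=\Lg{\xi}$ on $U$ for some
$\xi\in\VV$.
Then $\varphi k-\xi$ is Killing on the connected set
$U\cap\{0<\varphi<2\pi\}$, and it jumps by $2\pi k$ across the cut.
This contradicts Nomizu's theorem.
\finis

\subsection{Symmetric variables: proof of Theorem~\ref{thm:sym}}

Put $\nu=\dim G/G_{c}$, and let $d\psi$ be a left Haar measure.
We use three standard facts.
First, $G/G_{c}$ is diffeomorphic to $\RR^{\nu}$~\cite{Hochschild}.
Second, a proper action has a smooth cutoff function $\phi\geq0$ with
\begin{equation}
  \int_{G}\phi(\psi^{-1}x)\,d\psi=1,
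  \label{eq:cutoff}
\end{equation}
where only a compact set of $\psi$ contributes while $x$ stays in a
compact set~\cite{Bourbaki}.
Third, van Est's theorem states that, for connected $G$ and a
finite-dimensional representation $V$, the continuous cohomology
$H^{*}_{c}(G,V)$ is the cohomology of the complex of $G$-invariant
$V$-valued forms on $G/G_{c}$~\cite{vanEst}.

{\it Sufficiency.}
Averaging $\psi X'\psi^{-1}$ over $G_{c}$ gives a decomposition $X_{0}$
which commutes with $G_{c}$.
This settles the case $\nu=0$.

Let $\nu=1$.
An invariant metric identifies $G/G_{c}$ with $\RR$ so that the origin
is the coset $G_{c}$ and $G$ acts by maps
$s\mapsto\psi\cdot s=\pm s+{\rm const}$.
Choose a one-parameter subgroup $\psi_{s}$ which acts by translation by
$s$.
Put $\pi_{0}\xi=\xi-X_{0}[\Lg{\xi}]$, which is a projection onto $\kk$.
Replacing $X_{0}$ by $(1-\pi_{0})X_{0}$, we may assume
$\pi_{0}X_{0}=0$.

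Define $X_{s}=\psi_{s}X_{0}\psi_{s}^{-1}$, and define $\pi_{s}$ and
$\HH_{s}$ in the same way.
They are smooth in $s$, and $\psi X_{s}\psi^{-1}=X_{\psi\cdot s}$ for
all $\psi\in G$.
Let a dot denote $d/ds$, and put
\begin{equation}
  b_{s}:=\dot{\pi}_{s}X_{s}=-\pi_{s}\dot{X}_{s}:\TT\to\kk.
\end{equation}
Since $\dot{\pi}_{s}$ vanishes on $\kk$, we have
$b_{s}[\Lg{\xi}]=\dot{\pi}_{s}\xi$.

For any smooth real function $f$ on $\M$, the function
\begin{equation}
  \sigma(x):=\int_{G}\phi(\psi^{-1}x)\;\psi\cdot f(\psi^{-1}x)\,d\psi
  \label{eq:sigma}
\end{equation}
satisfies $\sigma(\psi x)=\psi\cdot\sigma(x)$.
Given any smooth $\sigma$ with this property, we define
\begin{equation}
  X[h](x):=\left.\left(
      X_{s}[h]+\int_{0}^{s}b_{s'}[h]\,ds'\right)(x)\right|_{s=\sigma(x)}.
  \label{eq:Xsym}
\end{equation}
Then $X[\Lg{\xi}]=\xi-\pi_{0}\xi$, so $X$ is a decomposition.
Conjugating $X$ by $\psi\in G$ only changes the lower limit of the
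integral from $0$ to $\psi\cdot0$.
This changes $X[h]$ by a Killing field, so $\HH$ is $G$-symmetric.
Explicitly,
\begin{equation}
  \HH_{ab}[h](x)
  =\left.\left(\HH_{s}[h]_{ab}
      -2\,\nabla_{(a}\sigma\,\big((1-\pi_{s})\dot{X}_{s}[h]\big)_{b)}
    \right)(x)\right|_{s=\sigma(x)}.
  \label{eq:Hsym}
\end{equation}

{\it Necessity.}
Suppose that $\nu\geq2$ and that $\HH$ is $G$-symmetric.
We may replace $G$ by its identity component, which has the same $\nu$.
Since $G$ is noncompact and acts properly, $\kk\neq0$.

Recall that $H^{*}_{c}$ is computed from the continuous equivariant maps
$f(\psi_{0},\dots,\psi_{r})$ on $G^{r+1}$, with the differential
$\delta$ given by the alternating sum over omitted arguments.
(In this part the subscripts only label group elements.)
Let $V$ be a finite-dimensional representation.
For cochains with values in $V\otimes\VV$ or $V\otimes\TT$, put
\begin{equation}
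  ({\cal J}f)(\psi_{1},\dots,\psi_{r})
  :=\int_{G}(\phi\circ\psi^{-1})\,f(\psi,\psi_{1},\dots,\psi_{r})\,d\psi.
\end{equation}
This is the usual homotopy for a proper action.
By Eq.~(\ref{eq:cutoff}), $\delta{\cal J}+{\cal J}\delta=1$ in positive
degrees, so all such cocycles of positive degree are exact.

Let $f$ be a $\nu$-cocycle with values in $V\otimes\kk$.
Write $f=\delta f_{1}$, with $f_{1}$ valued in $V\otimes\VV$.
Then $\Lg{f_{1}}$ is a cocycle of degree $\nu-1\geq1$, so
$\Lg{f_{1}}=\delta f_{2}$ with $f_{2}$ valued in $V\otimes\TT$.
Define the equivariant cochain
\begin{equation}
  f_{3}(\psi_{0},\dots,\psi_{\nu-2})
  :=\psi_{0}X\left[\psi_{0}^{-1}f_{2}(\psi_{0},\dots,\psi_{\nu-2})\right],
\end{equation}
where $X$ acts on the second tensor factor.
The symmetry of $\HH$ gives $\Lg{f_{3}}=(1-\HH)f_{2}$, and therefore
\begin{equation}
  \Lg{\delta f_{3}}=(1-\HH)\Lg{f_{1}}=\Lg{f_{1}}.
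\end{equation}
Thus $f_{1}-\delta f_{3}$ takes values in $V\otimes\kk$, and its
differential is $f$.
We have shown that $H^{\nu}_{c}(G,V\otimes\kk)=0$.
The trivial representation is a direct summand of $\kk^{*}\otimes\kk$,
through the identity and the trace.
Taking $V=V_{0}\otimes\kk^{*}$, we conclude that
$H^{\nu}_{c}(G,V_{0})=0$ for every finite-dimensional $V_{0}$.

This contradicts a known case of Poincar\'e duality, which we verify
directly.
Let $\Omega$ be the volume form on $G/G_{c}$ obtained by pushing forward
a right Haar measure.
The group $G$ rescales $\Omega$ by a character, so $\Omega$ is an
invariant $\nu$-form with values in a one-dimensional representation
$V_{0}$.
Every invariant $V_{0}$-valued $(\nu-1)$-form is $\iota_{Z}\Omega$ for
an invariant vector field $Z$.
The flow of $Z$ is induced by right multiplication by a one-parameter
subgroup commuting with $G_{c}$, and so it preserves $\Omega$.
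Hence $d\iota_{Z}\Omega=0$, and $\Omega$ is not exact in the invariant
complex.
By van Est's theorem, $H^{\nu}_{c}(G,V_{0})\neq0$.
\finis

\subsection{Stationary backgrounds: proof of Corollary~\ref{cor:stat}}

Let $\psi_{s}$ be the flow of $\partial_{t}$.
The action of $G$ is proper, since $\psi_{s}$ shifts $t$ and $G_{c}$ is
compact.
In case (i), Theorem~\ref{thm:inst} gives an instantaneous
decomposition.

In case (ii), any two points lie to the future of a common point of
$\gamma$, so (C2) holds.
Moreover, for each compact set $C$ and each $x$,
\begin{equation}
  \psi_{s}C\subset I^{-}(x)\quad\mbox{for all sufficiently negative }s.
  \label{eq:push}
\end{equation}
Indeed, $C$ lies to the past of one point of $\gamma$, and $x$ lies to
the future of another.
The finitely many loops in the proof of Lemma~\ref{lem:functional} for
$U=\M$ lie in a connected, relatively compact open set $U'$.
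This set has $\dim\kk(U')=\dim\kk$.
By Eq.~(\ref{eq:push}), $I^{-}(x)$ contains an isometric copy of $U'$,
so $\dim\kk(I^{-}(x))\leq\dim\kk$.
Thus (C1) holds, and Theorem~\ref{thm:causal} gives a causal
decomposition.

In either case, average this decomposition over $G_{c}$ to obtain
$\bar{X}$, which is still instantaneous or causal.
Choose $p\in\Sigma_{0}$, on $\gamma$ in case (ii).
Let $\pi_{0}$ be the average of $\pi_{p}$ over $G_{c}$.
It depends only on $j\xi$ on the compact set $C=G_{c}p$.
We apply the construction (\ref{eq:Xsym}) to
$X_{0}=(1-\pi_{0})\bar{X}$, which has the same gauge-invariant part as
$\bar{X}$.

In case (i), take $\sigma=t$ and $A_{x}=\Sigma_{t(x)}$.
In case (ii), take $A_{x}=I^{-}(x)$ and choose $\sigma$ as follows.
The set $\{(x,s):\psi_{s}C\subset I^{-}(x)\}$ is open and
$G$-invariant.
Its fiber over each $x$ is a nonempty interval, by Eq.~(\ref{eq:push})
and because the orbits through $C$ are timelike.
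A partition of unity gives a smooth $f$ whose graph lies in this set,
and the graph of the average (\ref{eq:sigma}) then lies in it too.
In both cases we have $\psi_{\sigma(x)}C\subset A_{x}$.

Let $h$ be flat on $A_{x}$.
For every $s$, $\HH_{s}[h]$ is flat on $A_{x}$, and so is
$\Lg{X_{s}[h]}$.
By (I) or (C1), $jX_{s}[h]=jk_{s}$ on $A_{x}$ for some $k_{s}\in\kk$,
which is smooth in $s$.
At $s=\sigma(x)$, the projection $\pi_{s}$ depends only on the values of
$j$ on $A_{x}$, so $\pi_{s}\dot{X}_{s}[h]=\dot{k}_{s}$.
Hence $(1-\pi_{s})\dot{X}_{s}[h]$ vanishes on the closure of $A_{x}$,
which contains $x$.
Equation~(\ref{eq:Hsym}) gives $\HH[h](x)=0$.
\finis

\section{Summary}
\label{sec:summary}

We have determined when the gauge-invariant part in
Conjecture~\ref{conj} can be chosen instantaneous, causal, or symmetric,
with every smooth perturbation included.

Theorem~\ref{thm:inst} replaces the Green-function assumptions of
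Refs.~\cite{first,alternative} by the exact condition (I).
No assumption remains on globally hyperbolic vacuum, analytic, or
stationary backgrounds.
The only time integral needed multiplies Killing fields, and it drops
out of Eq.~(\ref{eq:Hinst}).
Some condition is unavoidable in general.
A metric which is Minkowskian for $t<0$ and curved somewhere later
violates (I), since the extension of all its early Killing fields would
force constant curvature.

Theorem~\ref{thm:causal} ties the zero-mode problem to the horizon
problem of cosmology.
On an analytic, simply connected Friedmann universe, (C1) follows from
Nomizu's theorem.
A causal decomposition therefore exists exactly when the conformal time
is unbounded below.
It exists on Minkowski spacetime and on the expanding flat patch of de
Sitter spacetime.
It does not exist for a radiation-dominated big bang or on global de
Sitter spacetime.
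In these cases every choice of $\HH_{ab}$ is acausal, not only the one
given by Bardeen's variables.

Theorem~\ref{thm:sym} shows that the zero modes of a closed Friedmann
universe can be included without breaking homogeneity and isotropy.
For flat and open Friedmann universes with $n\geq2$, this is impossible.
On the other hand, the Schwarzschild and Kerr exteriors satisfy both
parts of Corollary~\ref{cor:stat}, with $G_{c}=SO(3)$ and $U(1)$
respectively.
There $\HH$ commutes with time translations and rotations, so it acts
mode by mode.
This includes the zero-frequency modes and, for Schwarzschild, the modes
with $l=0,1$.

Our results have the following limits.
The tensor $\HH_{ab}$ constructed here need not have the
scalar--vector--tensor form of Ref.~\cite{alternative}.
The negative results concern the full space $\TT$, and they do not
exclude constructions for perturbations and gauge vectors restricted by
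initial or fall-off conditions.
When $\kk=0$, the vector $X^{a}$ in our proofs of
Theorems~\ref{thm:inst} and \ref{thm:causal} is itself instantaneous or
causal.
The second-order variables of Ref.~\cite{framework}, which are built
from $X$ and Lie derivatives, then inherit this property.
We have not treated higher orders for $\kk\neq0$, or isometry groups
which do not act properly.

\end{document}
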